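\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}

\title{The process without birth of a convex mean curvature flow,
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulibaly-Pasquier proved that the mean curvature flow of a strictly convex
hypersurface, read backwards from its explosion time, carries a Brownian motion
without birth, and that this process is unique in law. We give a short proof of
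his theorem. By the maximum principle, the gradient of a solution of the heat
equation grows more slowly than the hypersurface shrinks. Existence and
uniqueness both follow from this one estimate, with no coupling, no change of
time and no tightness on path space.
\end{abstract}

\section{Setting and tools}

Let $M$ be a smooth compact connected hypersurface of $\R^{n+1}$ without
boundary, $n\ge2$. We assume that it is strictly convex, i.e.\ that its
principal curvatures are positive. Let $F:[0,T_c[\times M\to\R^{n+1}$ be the
maximal smooth solution of
\[
 \partial_sF=-H\nu,\qquad F(0,x)=x,
\]
where $\nu$ is the outer unit normal of $M_s=F(s,M)$ and $H$ is its mean
curvature. We write $g(s)$ for the metric induced on $M$ by $F(s,\cdot)$,
$\mu_s$ for its volume measure, and $S$ for the shape operator. The eigenvalues
of $S$ are $\kappa_1\le\dots\le\kappa_n$, and $H=\sum_i\kappa_i$. Gradients and
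norms at time $s$ are those of $g(s)$. The variation of the metric and the Gauss
equation read (see \cite{Huisken})
\begin{equation}\label{geom}
 \partial_sg=-2\langle HS\,\cdot,\cdot\rangle,\qquad
 \Ric=\langle(HS-S^2)\,\cdot,\cdot\rangle .
\end{equation}

Processes run in the reversed time $t=T_c-s$. We fix a constant $a>0$ and put
\[
 L_t=a\,\Delta_{g(T_c-t)},\qquad t\in\,]0,T_c].
\]

\begin{definition}
Let $0<r\le T_c$. An $L$-diffusion on $[r,T_c]$ is a continuous $M$-valued
process $X$ such that, for all $f\in C^\infty(M)$,
\[
 f(X_t)-f(X_r)-\int_r^tL_vf(X_v)\,dv,\qquad t\in[r,T_c],
\]
is a martingale. An $L$-diffusion without birth is a process indexed by
$]0,T_c]$ whose restriction to each $[r,T_c]$ is an $L$-diffusion.
\end{definition}

The expression above is bounded, so asking for a local martingale gives the
same notion. Two normalizations occur in \cite{C}: the $g(T_c-t)$-Brownian
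motion, which is the case $a=\frac12$, and the $\frac12g(T_c-t)$-Brownian
motion, which is the case $a=1$. We prove existence and uniqueness in law for
every $a$ (Theorem \ref{main}).

\begin{remark}
The theorem is due to Coulibaly-Pasquier \cite[Theorem 3.8]{C}. He obtains
existence from the tightness of a family of martingales in $\R^{n+1}$. For
uniqueness he normalizes the flow, changes time, and uses Huisken's exponential
convergence of the metrics to control distances and injectivity radii. He then
alternates independent motion with the Kendall--Cranston coupling. We also rely
on Huisken's work, but only through the two limits \eqref{limits}, with no rate.
\end{remark}

We use three classical facts. They only involve compact time intervals on which
the metric is smooth; see \cite{SV,C2} for the first and \cite{Friedman} for the
others.
\begin{itemize}
\item[(A)] For each $r\in\,]0,T_c]$ and each probability measure on $M$, there
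is an $L$-diffusion on $[r,T_c]$ with this initial law, and it is unique in law.
\item[(B)] For $s_0\in[0,T_c[$ and $f\in C^\infty(M)$, the heat equation
\begin{equation}\label{heat}
 \partial_su=a\,\Delta_{g(s)}u,\qquad u(s_0,\cdot)=f,
\end{equation}
has a unique smooth solution on $[s_0,T_c[\times M$.
\item[(C)] (Maximum principle.) If $w$ is of class $C^{1,2}$ and
$\partial_sw\le a\Delta_{g(s)}w$, then $\max_Mw(s,\cdot)$ is non-increasing
in $s$.
\end{itemize}

For $0<r\le t\le T_c$, put $P_{r,t}f=u(T_c-r,\cdot)$, where $u$ solves
\eqref{heat} with $s_0=T_c-t$. Then $P_{t,t}f=f$ and
$(\partial_r+L_r)P_{r,t}f=0$. If $X$ is an $L$-diffusion on $[r,T_c]$, It\^o's
formula shows that $(P_{v,t}f(X_v))_{v\in[r,t]}$ is a martingale, so
\begin{equation}\label{ito}
 \E[f(X_t)]=\E[P_{r,t}f(X_r)].
\end{equation}

\section{Oscillation, and the example of the sphere}

In this section we reduce the theorem to a property of the heat equation, and
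look at this property on the sphere. Write $\osc f=\max_Mf-\min_Mf$.

\begin{proposition}\label{reduction}
Suppose that every solution of \eqref{heat} satisfies
\begin{equation}\label{O}
 \osc u(s,\cdot)\longrightarrow0\qquad\text{as }s\to T_c .
\end{equation}
Then there is an $L$-diffusion without birth, and it is unique in law.
\end{proposition}

\begin{proof}
Let $X,X'$ be any two $L$-diffusions on $[r,T_c]$, let $t\in[r,T_c]$ and
$f\in C^\infty(M)$. By \eqref{ito},
\begin{equation}\label{forget}
 \big|\E[f(X_t)]-\E[f(X'_t)]\big|\le\osc P_{r,t}f .
\end{equation}
By \eqref{O}, the right-hand side tends to $0$ as $r\to0$.

\emph{Uniqueness.} If $X$ and $X'$ are without birth, we may let $r\to0$ in
\eqref{forget}. So $X_t$ and $X'_t$ have the same law for each $t>0$. By (A),
$X$ and $X'$ have the same law on each $[t,T_c]$, hence on $]0,T_c]$.

\emph{Existence.} For each $\epsilon\in\,]0,T_c]$, choose an $L$-diffusion
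$X^\epsilon$ on $[\epsilon,T_c]$. Applying \eqref{forget} to $X^\epsilon$ and
$X^{\epsilon'}$ with $\epsilon,\epsilon'\le r$, we see that
$\E[f(X^\epsilon_t)]$ is Cauchy as $\epsilon\to0$. Since $M$ is compact and
$C^\infty(M)$ is dense in $C(M)$, the law of $X^\epsilon_t$ converges weakly to
a probability measure $\pi_t$. Passing to the limit in \eqref{ito} gives
\[
 \int f\,d\pi_t=\int P_{r,t}f\,d\pi_r,\qquad 0<r\le t\le T_c .
\]
Let $Q_r$ be the law of the $L$-diffusion on $[r,T_c]$ with initial law $\pi_r$.
By this identity and \eqref{ito}, its marginal at time $t$ is $\pi_t$. By (A),
its restriction to $[t,T_c]$ is therefore $Q_t$. The space $C(]0,T_c],M)$ is the
projective limit of the Polish spaces $C([T_c/j,T_c],M)$, $j\ge1$. So
Kolmogorov's extension theorem gives a law on it whose restrictions are the
$Q_r$. This is the law of an $L$-diffusion without birth.
\end{proof}

Suppose for a moment that $M$ is a round sphere. In this case the process is a
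time change of the Brownian motion indexed by $]-\infty,0]$ studied in
\cite{ES,Arnaudon}, as shown in \cite{C}. The radius of $M_s$ is
$\sqrt{2n(T_c-s)}$. A first spherical harmonic $\varphi$ thus satisfies
$\Delta_{g(s)}\varphi=-\varphi/(2(T_c-s))$, and
\[
 u(s,\cdot)=(T_c-s)^{a/2}\varphi
\]
solves the heat equation. Its gradient has size $(T_c-s)^{(a-1)/2}$, which is
unbounded if $a<1$. But the diameter has size $(T_c-s)^{1/2}$, and the product
of the two tends to $0$. We will make the same comparison in general.

\section{Gradient against diameter}

We now prove \eqref{O}, and deduce the theorem and its application to the
equation without initial condition. The geometric input is the following.

\begin{theorem}[Huisken \cite{Huisken}]
The time $T_c$ is finite. The hypersurfaces $M_s$ are strictly convex and
converge to a point as $s\to T_c$. When dilated about this point to constant
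area, they converge smoothly to a round sphere.
\end{theorem}

Let $k(s)=\min_M\kappa_1>0$ and $K(s)=\max_M\kappa_n$, and let $D(s)$ be the
diameter of $(M,g(s))$. The ratio $K/k$, and the ratio of $D$ to the Euclidean
diameter of $M_s$, are invariant under dilations, so they tend to their values
on the sphere. Hence
\begin{equation}\label{limits}
 K(s)/k(s)\longrightarrow1,\qquad D(s)\longrightarrow0
 \qquad\text{as }s\to T_c .
\end{equation}

\begin{lemma}\label{key}
Every solution $u$ of \eqref{heat} satisfies \eqref{O}.
\end{lemma}

\begin{proof}
Since $a(n-1)>0$, we can choose $\theta\in\,]0,1[$ with $n-a(n-1)<\theta n$.
Since $K/k\to1$, there is $s_1\in[s_0,T_c[$ such that
\begin{equation}\label{theta}
 nK^2-a(n-1)k^2\le\theta nk^2\qquad\text{on }[s_1,T_c[ .
\end{equation}
We work on this interval, and put
$\lambda(s)=\exp\int_{s_1}^snk(\sigma)^2\,d\sigma$.

\emph{The diameter.} The eigenvalues of $HS$ lie between $nk^2$ and $nK^2$. So
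\eqref{geom} gives $\partial_s(\lambda^2g)\le0$, and therefore
\begin{equation}\label{diam}
 \lambda(s)D(s)\le D(s_1).
\end{equation}

\emph{The gradient.} From \eqref{geom} and \eqref{heat}, and from Bochner's
formula, we have respectively
\begin{align*}
 \partial_s|\nabla u|^2
   &=2a\langle\nabla\Delta u,\nabla u\rangle
     +2\langle HS\nabla u,\nabla u\rangle,\\
 \Delta|\nabla u|^2
   &=2\langle\nabla\Delta u,\nabla u\rangle
     +2\Ric(\nabla u,\nabla u)+2|\nabla^2u|^2 .
\end{align*}
Hence
\begin{equation}\label{bochner}
 (\partial_s-a\Delta)|\nabla u|^2
 =2\langle HS\nabla u,\nabla u\rangle-2a\Ric(\nabla u,\nabla u)
  -2a|\nabla^2u|^2 .
\end{equation}
The eigenvalues of $\Ric$ are $\kappa_i(H-\kappa_i)\ge(n-1)k^2$. By
\eqref{theta}, the right-hand side of \eqref{bochner} is thus at most
$2\theta nk^2|\nabla u|^2$. So (C) applies to
$w=\lambda^{-2\theta}|\nabla u|^2$, and gives
\begin{equation}\label{grad}
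 |\nabla u(s,\cdot)|\le C\lambda(s)^\theta,
 \qquad C=\max_M|\nabla u(s_1,\cdot)| .
\end{equation}

Combining \eqref{grad} with \eqref{diam}, we obtain
\[
 \osc u(s,\cdot)\le C\lambda(s)^\theta D(s)
 \le C\,D(s_1)^\theta D(s)^{1-\theta}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $g(s)$, $0\le s<T_c$, be the metrics given by the mean curvature flow of a
compact strictly convex hypersurface of $\R^{n+1}$, $n\ge2$. For every $a>0$
there is a diffusion without birth with generator $a\Delta_{g(T_c-t)}$,
$t\in\,]0,T_c]$, and it is unique in law. In particular this holds for the
$g(T_c-t)$-Brownian motion and for the $\frac12g(T_c-t)$-Brownian motion.
\end{theorem}

\begin{proof}
Lemma \ref{key} is the hypothesis of Proposition \ref{reduction}.
\end{proof}

\begin{remark}
The tools above are standard. The principle of Proposition \ref{reduction},
that a Markov evolution which forgets its starting point has a single entrance
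law, goes back to Kolmogorov \cite{Kolmogorov}. Gradient bounds from Bochner's
formula are the method of Bakry and \'Emery \cite{BE}. For moving metrics see
McCann and Topping \cite{MT}; the damped parallel transport of \cite{C2} is the
stochastic form of \eqref{bochner}.

The closest general result that we know is that of Cheng and Thalmaier
\cite[Theorem 2.3]{CT}. For metrics $g_t$ indexed by $]-\infty,T[$, they obtain
a unique entrance law from a suitable lower bound on
$\Ric-\frac12\partial_tg_t$, using It\^o's formula for the distance and the
coupling by parallel transport. To apply it here one must first normalize the
flow and change time. Lemma \ref{key} rests on the same positivity of curvature.
Comparing \eqref{grad} with \eqref{diam} lets us use it directly on the original
flow.
\end{remark}

We also recover \cite[Corollary 3.9]{C}.

\begin{corollary}
There is exactly one smooth function $h\ge0$ on $]0,T_c]\times M$ such that
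\begin{equation}\label{pde}
 \partial_th+H^2(T_c-t,\cdot)\,h=L_th,\qquad
 \int_Mh(T_c,\cdot)\,d\mu_0=1 .
\end{equation}
The law at time $t$ of the process without birth is $h(t,\cdot)\,\mu_{T_c-t}$.
\end{corollary}

\begin{proof}
Write $m_t=\mu_{T_c-t}$, so that $\partial_tm_t=H^2m_t$ by \eqref{geom}. For
$0<r<t$, the transition probability of the $L$-diffusion has a smooth density
$p(r,x;t,y)$ with respect to $m_t$ (see \cite{Guenther}). So the law $\pi_t$ of
the process at time $t$ has the smooth density
$h(t,y)=\int p(r,x;t,y)\,\pi_r(dx)$. The martingale property gives
$\frac d{dt}\int fh\,dm_t=\int(L_tf)h\,dm_t$ for all smooth $f$, and
\eqref{pde} follows by Green's formula.

Let $\tilde h\ge0$ be any solution. By Green's formula,
$r\mapsto\int(P_{r,t}f)\,\tilde h(r,\cdot)\,dm_r$ is constant on $]0,t]$.
Taking $f=1$ and $t=T_c$ shows that each $\tilde h(r,\cdot)\,m_r$ is a
probability measure. The same holds for $h$, so
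\[
 \Big|\int f\,(h-\tilde h)(t,\cdot)\,dm_t\Big|\le\osc P_{r,t}f .
\]
Letting $r\to0$ gives $h=\tilde h$.
\end{proof}

\begin{remark}
The condition $h\ge0$ is implicit in \cite{C}, where solutions are treated as
probability densities. It cannot simply be dropped: on the sphere $H^2=n/(2t)$,
and one may add any multiple of $t^{-(n+a)/2}\varphi$ to a solution of
\eqref{pde}.
\end{remark}

\begin{remark}
The following variant is not needed above. For $a=1$, the normalization in
which $F(T_c-t,X_t)$ is a martingale, Lemma \ref{key} can be proved without
using $K/k\to1$. Besides the contraction to a point, we take from
\cite[Sections 3 and 4]{Huisken} only the equation
$(\partial_s-\Delta)H=|S|^2H$ and the preserved inequality $\kappa_1\ge\eta H$,
where $0<\eta<1$ depends on $M$.

Put $\theta=1-\eta^2$, so that $\kappa_n^2\le|S|^2-\kappa_1^2\le\theta|S|^2$.
For $a=1$, the right-hand side of \eqref{bochner} equals
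$2|S\nabla u|^2-2|\nabla^2u|^2$. Since $|\nabla|\nabla u||\le|\nabla^2u|$ and
$x\mapsto x^\theta$ is concave,
\[
 (\partial_s-\Delta)|\nabla u|\le\theta|S|^2|\nabla u|
 \quad\text{where }\nabla u\ne0,\qquad
 (\partial_s-\Delta)H^\theta\ge\theta|S|^2H^\theta .
\]
Choose $C$ with $|\nabla u|<CH^\theta$ at time $s_0$. The function
$|\nabla u|-CH^\theta$ is smooth near any point where it is non-negative, so the
maximum principle gives $|\nabla u|\le CH^\theta$ on $[s_0,T_c[$.

A plane through two distinct points of $M_s$ meets the interior of the convex
body, so it cuts $M_s$ along a smooth closed convex curve $\Gamma$. The
curvature of $\Gamma$ is at least $\kappa_1\ge\eta H$ and has integral $2\pi$.
By H\"older's inequality, the values of $u$ at the two points differ by at most
\[
 C\int_\Gamma H^\theta\le
 C\,(2\pi/\eta)^\theta\,\mathrm{length}(\Gamma)^{1-\theta}.
\]
The length is at most $\pi$ times the Euclidean diameter of $M_s$, and
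\eqref{O} follows.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arnaudon}
M.~Arnaudon, Appendice \`a l'expos\'e pr\'ec\'edent: la filtration naturelle du
mouvement brownien index\'e par $\R$ dans une vari\'et\'e compacte,
\emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709,
Springer, 1999.

\bibitem{BE}
D.~Bakry and M.~\'Emery, Diffusions hypercontractives,
\emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123,
Springer, 1985, 177--206.

\bibitem{CT}
L.-J.~Cheng and A.~Thalmaier, Evolution systems of measures and semigroup
properties on evolving manifolds, \emph{Electron. J. Probab.} 23 (2018);
arXiv:1708.04951.

\bibitem{C}
K.~A.~Coulibaly-Pasquier, Some stochastic process without birth, linked to the
mean curvature flow, \emph{Ann. Probab.} 39 (2011), 1305--1331. Statement
numbers refer to the 2009 preprint, arXiv:0909.3359.

\bibitem{C2}
K.~A.~Coulibaly-Pasquier, Brownian motion with respect to time-changing
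Riemannian metrics, applications to Ricci flow,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 515--538;
arXiv:0901.1999.

\bibitem{ES}
M.~\'Emery and W.~Schachermayer, A remark on Tsirelson's stochastic
differential equation, \emph{S\'eminaire de Probabilit\'es XXXIII},
Lecture Notes in Math. 1709, Springer, 1999.

\bibitem{Friedman}
A.~Friedman, \emph{Partial Differential Equations of Parabolic Type},
Prentice-Hall, 1964.

\bibitem{Guenther}
C.~M.~Guenther, The fundamental solution on manifolds with time-dependent
metrics, \emph{J. Geom. Anal.} 12 (2002), 425--436.

\bibitem{Huisken}
G.~Huisken, Flow by mean curvature of convex surfaces into spheres,
\emph{J. Differential Geom.} 20 (1984), 237--266.

\bibitem{Kolmogorov}
A.~Kolmogoroff, Zur Theorie der Markoffschen Ketten,
\emph{Math. Ann.} 112 (1936), 155--160.

\bibitem{MT}
R.~J.~McCann and P.~M.~Topping, Ricci flow, entropy and optimal
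transportation, \emph{Amer. J. Math.} 132 (2010), 711--730.

\bibitem{SV}
D.~W.~Stroock and S.~R.~S.~Varadhan,
\emph{Multidimensional Diffusion Processes}, Springer, 1979.

\end{thebibliography}
\end{document}
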